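\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\wh}{\widehat}

\title{Stacked Small-Bias Codes Are List Decodable to Capacity\\ with $O(n\log L)$ Random Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct linear codes over any fixed field $\F_q$ that achieve list-decoding capacity and need little randomness to sample. At radius $\rho$ and any sufficiently small constant gap $\eps$ to capacity, they have list size at most $L=\lfloor h_q(\rho)/\eps\rfloor+1$, as random linear codes do, and they are sampled in polynomial time from $O(n\log(1/\eps))$ random bits. The best previous bound was $O(n/\eps)$ (Guruswami and Mosheiff; Putterman and Pyne; Mosheiff, Resch, Shang and Yuan). That bound is known to be optimal for the method shared by those works, local similarity to a random linear code. Our parity-check matrix is a stack of $O(\log L)$ independent small-bias matrices of geometrically decreasing height. The construction also applies to any family of $q^{O(n)}$ error sets, which yields list recovery to capacity. Finally, we show that a comparable saving for \emph{all} local properties would give codes near the Gilbert--Varshamov bound with sublinear randomness.
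\end{abstract}

\section{Introduction}
Over a small alphabet, random linear codes (RLCs) are the benchmark for list decoding. An RLC over $\F_q$ of rate $1-h_q(\rho)-\eps$ has $O(1/\eps)$ codewords in every Hamming ball of relative radius $\rho$ \cite{GHK11}. The leading constant is $h_q(\rho)$ \cite{LW21,GLM22,YZ26,Sil26}, and Silas \cite{Sil26} proved that for small $\eps$ the list size is $\lfloor h_q(\rho)/\eps\rfloor$ or $\lfloor h_q(\rho)/\eps\rfloor+1$. Explicit codes reach capacity over large alphabets \cite{GR08}, but none are known to do so over a fixed field such as $\F_2$. It is therefore natural to ask how far the $\Theta(n^2)$ random bits of an RLC can be reduced.

For list size $L=\Theta(1/\eps)$, random LDPC codes use $O(Ln\log n)$ bits \cite{MRRSW20}. Guruswami and Mosheiff \cite{GM22} reached $O(Ln)$ by puncturing low-bias codes. Putterman and Pyne \cite{PP23} obtained the same bound from any sufficiently low-bias mother code by puncturing along an expander walk. Mosheiff, Resch, Shang and Yuan \cite{MRSY24} then gave algebraic binary ensembles using $Ln$ bits, which to our knowledge is the best bound to date for general rates. These results have two limitations in common:
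\begin{enumerate}
\item The number of random bits per code symbol grows linearly in $1/\eps$.
\item The proofs show that the ensemble is \emph{locally similar} to an RLC, meaning that it contains about as few $L$-tuples of each type in expectation. As shown in \cite{MRSY24}, any such ensemble of rate $R$ needs essentially $L(1-R)n\log q$ random bits.
\end{enumerate}

\subsection{Our Contributions}
We improve the dependence on $1/\eps$ exponentially. Local similarity is expensive because it takes a union bound over $q^{\Theta(Ln)}$ tuples. We impose the parity checks in blocks, and postpone this union bound until only $O(n/L)$ checks remain, at which point only $q^{O(n)}$ tuples are left. Each earlier block just has to split the Hamming ball evenly among syndromes, which we show costs $O(n)$ bits per block.

Informally, our codes are the following (see Definition~\ref{def:stack}).
\begin{definition}
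A \textbf{stacked code} with list parameter $L$ is the common kernel of $O(\log L)$ independent small-bias matrices, whose heights decrease geometrically from $\Theta(n)$ to $\Theta(n/L)$.
\end{definition}

\begin{theorem}[List decoding to capacity]\label{thm:intro}
Fix a prime power $q$ and $\rho\in(0,1-1/q)$, and let $h=h_q(\rho)$. There are $\eps_0,A>0$, depending only on $q$ and $\rho$, such that the following hold.
\begin{enumerate}
\item For every fixed $\eps\in(0,\eps_0]$, a stacked code of rate at least $1-h-\eps$ is $(\rho,\lfloor h/\eps\rfloor+1)$-list decodable with probability $1-q^{-\Omega(n)}$.
\item Uniformly over $A/\sqrt n\le\eps\le\eps_0$, a stacked code of rate at least $1-h-\eps$ is $(\rho,\lceil 2h/\eps\rceil)$-list decodable with probability $1-q^{-\Omega(n)}$.
\end{enumerate}
In both cases the code is sampled in polynomial time from $O(n\log q\cdot\log(1/\eps))$ random bits, where the implied constant is absolute.
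\end{theorem}

By \cite{Sil26}, for small $\eps$ the bound in the first item is exactly the list size of an RLC, unless the fractional part of $h/\eps$ is exponentially small in $1/\eps$. The second item shows that $O(n\log n)$ bits suffice for a gap of order $n^{-1/2}$.

If one only asks for lists of small dimension, the shape of the Hamming ball plays no role.

\begin{theorem}[Arbitrary error sets]\label{thm:introGeneral}
Fix a prime power $q$, $h\in(0,1)$, $\omega\ge0$ and $0<\eps\le\min(h,1-h)$, and let $L=\lfloor(h+\omega)/\eps\rfloor+1$. There is a stacked code $\calC\subseteq\F_q^n$ of rate at least $1-h-\eps$, sampled from $O((1+\omega)n\log q\cdot\log L)$ bits, with the following property. For every family $\calB$ of at most $q^{\omega n}$ subsets of $\F_q^n$, each of size at most $q^{hn}$, with probability $1-q^{-\Omega(n)}$ all the sets $\calC\cap(z+B)$, for $z\in\F_q^n$ and $B\in\calB$, have affine dimension less than $L$.
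\end{theorem}

This gives zero-error list recovery to capacity (Corollary~\ref{cor:LR}).

Two questions remain open. First, we do not prove that $O(n)$ bits suffice with a constant independent of $\eps$: each of our $\Theta(\log L)$ blocks pays for its own union bound over syndromes. Second, the general theorem of \cite{PP23} covers every $b$-local property with $O(bn)$ bits, and we do not improve it in that generality. We show instead (Theorem~\ref{thm:GV}) that replacing $O(b)$ by $o(b)$ there would allow sampling binary codes near the Gilbert--Varshamov bound with sublinear randomness, a challenge highlighted in \cite{MRSY24}.

\paragraph{Origins of the ideas.}
Hashing in stages, with shrinking outputs and growing independence, is due to Celis, Reingold, Segev and Wieder \cite{CRSW13}. Their concentration argument treats the hash values of distinct keys as nearly independent. This fails for linear maps, so we track Fourier coefficients instead. For uniformly random linear maps, even splitting was proved in \cite{DD22,DLM26}. Counting the linearly independent part of a list goes back to \cite{ZP81}. Lemma~\ref{lem:short} adapts the increasing chains of \cite{GHK11}. The case analysis in Section~\ref{sec:main} parallels the recent analyses of RLCs: one relation versus many, and short versus long, as in \cite{Sil26}, with low-weight shifts treated separately as in \cite{YZ26}. Those works count tuples in the whole ball, whereas we must count long relations inside a single syndrome class.

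\subsection{Overview}
Section~\ref{sec:prelims} defines stacked codes and collects basic facts. Section~\ref{sec:basic} shows that the blocks split every set evenly and deduces Theorem~\ref{thm:introGeneral}, which already gives capacity with exponential list size. Section~\ref{sec:main} proves Theorem~\ref{thm:intro}. Section~\ref{sec:LR} treats list recovery, and Section~\ref{sec:GV} treats general local properties. Two standard estimates for the Hamming ball are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelims}
Logarithms are base $2$ unless marked otherwise. We write $\wt(x)\in[0,1]$ for the relative Hamming weight and
\[
h_q(\rho)=\rho\log_q(q-1)-\rho\log_q\rho-(1-\rho)\log_q(1-\rho).
\]
Fix a nontrivial additive character $\chi$ of $\F_q$. For $f:\F_q^n\to\mathbb{C}$ let $\wh f(\xi)=\sum_xf(x)\chi(\langle\xi,x\rangle)$. We identify a set with its indicator function, and $\E_\xi$ denotes the uniform average over $\F_q^n$.

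\subsection{Properties of Small-Bias Matrices}
\begin{definition}[Small bias \cite{NN93}]
A random matrix $H\in\F_q^{s\times n}$ is \textbf{$\delta$-biased} if $|\E\,\chi(\sum_{i,j}T_{ij}H_{ij})|\le\delta$ for every nonzero $T\in\F_q^{s\times n}$.
\end{definition}

\begin{lemma}[Powering construction \cite{AGHP92}]\label{lem:aghp}
An $(sn/q^r)$-biased $s\times n$ matrix can be sampled from $2r$ uniform elements of $\F_q$, in time polynomial in $r,s,n$ for fixed $q$.
\end{lemma}
\begin{proof}
Construct $\F_{q^r}$ deterministically \cite{Sho90} and pick $\alpha,\beta\in\F_{q^r}$ uniformly. Number the entries $0,\dots,sn-1$ and let entry $i$ be $\Tr(\beta\alpha^i)$, where $\Tr$ is the trace to $\F_q$. A nonzero linear combination of entries equals $\Tr(\beta\,T(\alpha))$ for a nonzero polynomial $T$ of degree less than $sn$. This is uniform unless $T(\alpha)=0$.
\end{proof}

\begin{lemma}\label{lem:kernel}
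If $H\in\F_q^{s\times n}$ is $\delta$-biased and $v_1,\dots,v_d$ are linearly independent, then $\Pr[Hv_1=\dots=Hv_d=0]\le q^{-ds}+\delta$.
\end{lemma}
\begin{proof}
The probability equals $q^{-ds}\sum_{u_1,\dots,u_d\in\F_q^s}\E\,\chi(\sum_iu_i^\top Hv_i)$, and the matrix $\sum_iu_iv_i^\top$ is nonzero unless every $u_i$ is zero.
\end{proof}

\subsection{Stacked Codes}
\begin{definition}[Stacked code]\label{def:stack}
The parameters are integers $n,m,L$ and reals $h\in(0,1)$, $\omega\ge0$. Put $N=(1+\omega)n$ and $\Delta=m-hn$. We require
\[
2\le L\le\sqrt n/10,\qquad m\le n,\qquad 0<\Delta\le3N/L.
\]
Let $a_0=hn$. As long as $a_j>N/L$, set $s_{j+1}=\lfloor a_j/8\rfloor$ and $a_{j+1}=a_j-s_{j+1}$. Let $J$ be the first index with $a_J\le N/L$, and set $s_{J+1}=a_J+\Delta$ and $a_{J+1}=-\Delta$. For $1\le j\le J+1$, independently sample a matrix $H_j\in\F_q^{s_j\times n}$ that is $\delta_j$-biased, where
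\[
\delta_j=q^{-18N-s_j\log L}.
\]
Let $\calC_j=\bigcap_{i\le j}\ker H_i$, with $\calC_0=\F_q^n$. The \textbf{stacked code} is $\calC=\calC_{J+1}$.
\end{definition}

Write $m_j=s_1+\dots+s_j=hn-a_j$. Then $m_{J+1}=m$, so $s_{J+1}$ is an integer and $\calC$ has rate at least $1-m/n$. Since $N/L\ge100L\ge200$, we have
\begin{equation}\label{eq:geometric}
\tfrac78a_{j-1}\le a_j\le\tfrac89a_{j-1}\quad(1\le j\le J),\qquad J\le7\log L,\qquad Ls_{J+1}\le4N.
\end{equation}
By Lemma~\ref{lem:aghp}, the block $H_j$ costs $O(N+s_j\log L)$ field elements. Hence \emph{the whole code costs $O(N\log L)$ field elements}. These can be generated to within statistical distance $q^{-n}$ from $O(N\log q\cdot\log L)$ bits, an error that is absorbed in Theorems~\ref{thm:intro} and~\ref{thm:introGeneral}.

Throughout, $\dim X$ is the affine dimension of a set $X$.

\begin{lemma}[Survival]\label{lem:survive}
Let $0\le j\le j'\le J+1$. Fix $H_1,\dots,H_j$ and a set $X$ of dimension $d\le L$ inside a coset of $\calC_j$. Suppose that $d\le\log L$, or that $ds_i\le18N$ for all $j<i\le\min(j',J)$. Then $X$ lies inside a coset of $\calC_{j'}$ with probability at most $2^{j'-j}q^{-d(a_j-a_{j'})}$.
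\end{lemma}
\begin{proof}
Each $H_i$ with $j<i\le j'$ must vanish on $d$ linearly independent differences of points of $X$. The hypothesis and \eqref{eq:geometric} give $\delta_i\le q^{-ds_i}$, so by Lemma~\ref{lem:kernel} this has probability at most $2q^{-ds_i}$. The blocks are independent.
\end{proof}

\subsection{Properties of Codes}
A code is \textbf{$(\rho,L)$-list decodable} if every Hamming ball of relative radius $\rho$ contains at most $L$ codewords.

\begin{definition}[Buckets and lists]
A \textbf{level-$j$ bucket} of $B\subseteq\F_q^n$ is the intersection of $B$ with a coset of $\calC_j$. There are at most $q^{m_j}$ of them. A \textbf{list} of $B$ is a subset of a level-$(J+1)$ bucket.
\end{definition}

The sets $\calC\cap(z+B)$ are translates of level-$(J+1)$ buckets. In particular, $\calC$ is $(\rho,L)$-list decodable if and only if the ball $\{x:\wt(x)\le\rho\}$ has no list of $L+1$ points.

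A \textbf{relation} on a set $X$ is a vector $(c_x)_{x\in X}$ over $\F_q$ with $\sum_xc_x=0$ and $\sum_xc_xx=0$. The relations on a nonempty $X$ form a space of dimension $|X|-1-\dim X$, the \textbf{nullity} of $X$. Deleting a point lowers the nullity by at most one. A \textbf{circuit} is a minimal set of positive nullity, and it has at least three points.

\begin{lemma}[Hamming balls]\label{lem:ball}
Fix $\rho\in(0,1-1/q)$ and $\zeta>0$. Let $h=h_q(\rho)$ and $B=\{x\in\F_q^n:\wt(x)\le\rho\}$. Then $|B|\le q^{hn}$, and there is $\gamma=\gamma(q,\rho,\zeta)\in(0,h]$ such that:
\begin{enumerate}
\item[(a)] $\E_\xi|\wh B(\xi)|^3\le q^{(2h-\gamma)n}$;
\item[(b)] if $c\in\F_q^*$ and $\wt(u)\ge\zeta$, then $|\{x\in B:cx+u\in B\}|\le q^{(h-\gamma)n}$.
\end{enumerate}
\end{lemma}

\section{List Decodability of Stacked Codes}\label{sec:basic}
We begin by bounding the dimension of lists. This uses nothing about the error sets except their size and number. In this section $\calC$ is a stacked code, and $\calB$ is a family of at most $q^{\omega n}$ subsets of $\F_q^n$, each of size at most $q^{hn}$.

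\begin{theorem}\label{thm:dim}
The probability that some $B\in\calB$ has a list of $L+1$ affinely independent points is at most
\[
2Jq^{-N}+q^{(h+\omega)n-L\Delta+83L^2}.
\]
\end{theorem}

The plan is to show that no level-$j$ bucket is much larger than $q^{a_j}$. A block splits a set unevenly only when its row space contains many large Fourier coefficients of the set, and the next lemma shows that this is unlikely. The bias it requires depends on the size of the set, so smaller buckets allow higher moments at the same cost.

\begin{lemma}\label{lem:spectrum}
Let $S\subseteq\F_q^n$ have size at most $Z$, let $t\ge1$ be an integer, and let $H\in\F_q^{s\times n}$ be $Z^{-t}$-biased. Fix $\xi\in\F_q^n$ and $\theta>0$, and call $u\in\F_q^s$ \emph{large} if $|\wh S(\xi+H^\top u)|>\theta$. With probability at least $1-2(q^sZ/\theta^2)^t$, there are at most $q^{t-1}$ large vectors.
\end{lemma}
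\begin{proof}
For linearly independent $u_1,\dots,u_t$, expanding the product gives
\[
\E\prod_{i=1}^t|\wh S(\xi+H^\top u_i)|^2\le\sum_{x,x'\in S^t}\Big|\E\,\chi\Big(\sum_iu_i^\top H(x_i-x_i')\Big)\Big|\le Z^t+Z^{2t}Z^{-t}=2Z^t,
\]
because $\sum_iu_i(x_i-x_i')^\top$ is nonzero unless $x=x'$. By Markov's inequality, $u_1,\dots,u_t$ are all large with probability at most $2(Z/\theta^2)^t$. Take a union bound over at most $q^{st}$ tuples. If no independent $t$-tuple is large, then the large vectors span a space of dimension at most $t-1$.
\end{proof}

For $j\le J$, define
\[
t_j=\lceil8N/a_{j-1}\rceil\quad(j\ge1),\qquad K_j=2q^{t_1+\dots+t_j},\qquad P=q^{82L}.
\]
We have $t_j\le9N/a_{j-1}$, and $a_{j-1}>N/L$ for $1\le j\le J$. Summing a geometric series using \eqref{eq:geometric} gives $t_1+\dots+t_J\le81L$, so $2K_j\le P$. For $B\in\calB$, put
\[
\phi_j(\xi)=q^{-hn}\max_{\eta\in\calC_j^\perp}|\wh B(\xi+\eta)|\in[0,1].
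\]
We say that level $j\le J$ is \textbf{balanced} if for every $B\in\calB$, every level-$j$ bucket $S$ of $B$, and every $\xi$,
\begin{equation}\label{eq:balanced}
|\wh S(\xi)|\le K_jq^{a_j}\big(\phi_j(\xi)+q^{-a_j/7}\big).
\end{equation}
This event depends only on $H_1,\dots,H_j$. Taking $\xi=0$ shows that it implies
\begin{equation}\label{eq:size}
|S|\le2K_jq^{a_j}\le Pq^{a_j}.
\end{equation}
Only \eqref{eq:size} is needed in this section, but Section~\ref{sec:main} uses all of \eqref{eq:balanced}. Let $\calG$ be the event that levels $0,\dots,J$ are all balanced.

\begin{lemma}\label{lem:balanced}
$\Pr[\calG]\ge1-2Jq^{-N}$.
\end{lemma}
\begin{proof}
Level $0$ is balanced, since its only bucket is $B$. Let $1\le j\le J$, and fix $H_1,\dots,H_{j-1}$ such that level $j-1$ is balanced. We show that level $j$ is balanced with probability at least $1-2q^{-N}$. Abbreviate $a=a_{j-1}$, $s=s_j$, $t=t_j$ and $K=K_{j-1}$, and set
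\[
Z=2Kq^a,\qquad\theta=Kq^{3a/4}.
\]
Since $a>N/L\ge100L$, we have $Z\le Pq^a\le q^{2a}$. Hence $Z^t\le q^{18N}$, and $H_j$ is $Z^{-t}$-biased. Since $K\ge2$ and $s\le a/8$, we also have $q^sZ/\theta^2\le q^{-3a/8}$.

Apply Lemma~\ref{lem:spectrum} to every $B\in\calB$, every level-$(j-1)$ bucket $S$ of $B$, and every $\xi$. There are at most $q^{\omega n+2n}\le q^{2N}$ such triples, and each fails with probability at most $2q^{-3at/8}\le2q^{-3N}$. So with probability at least $1-2q^{-N}$, none fails. Suppose that this is the case.

Every level-$j$ bucket has the form $S'=\{x\in S:H_jx=y\}$, and
\[
\wh{S'}(\xi)=q^{-s}\sum_{u\in\F_q^s}\chi(-\langle u,y\rangle)\,\wh S(\xi+H_j^\top u).
\]
The vectors $u$ that are not large contribute at most $\theta$ in total, and $\theta\le Kq^{6a_j/7}$ because $a_j\ge7a/8$. For the large vectors we use \eqref{eq:balanced} at level $j-1$, together with $\phi_{j-1}(\xi+H_j^\top u)\le\phi_j(\xi)$. This gives
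\[
|\wh{S'}(\xi)|\le q^{t-1}Kq^{a-s}\big(\phi_j(\xi)+q^{-a/7}\big)+Kq^{6a_j/7}\le(q^{t-1}+1)Kq^{a_j}\big(\phi_j(\xi)+q^{-a_j/7}\big).
\]
As $(q^{t-1}+1)K\le K_j$, level $j$ is balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Fix $H_1,\dots,H_J$ such that $\calG$ holds. By \eqref{eq:size}, there are at most $q^{(h+\omega)n}(Pq^{a_J})^L$ ways to choose $B\in\calB$, a point $x_0\in B$, and points $x_1,\dots,x_L$ in the level-$J$ bucket of $x_0$. By Lemma~\ref{lem:survive}, an affinely independent choice is a list with probability at most $2q^{-L(a_J+\Delta)}$. Multiply these bounds and use $2P^L\le q^{83L^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:introGeneral}]
Take $m=\lfloor(h+\eps)n\rfloor$, so that $\eps n-1<\Delta\le\eps n$. Then $L\ge2$ and $L\Delta\le(h+\omega+\eps)n\le3N$, so Definition~\ref{def:stack} applies for large $n$. Since $L\eps>h+\omega$, the bound in Theorem~\ref{thm:dim} is $q^{-\Omega(n)}$.
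\end{proof}

Applied to the Hamming ball, this gives list size $q^{\lfloor h_q(\rho)/\eps\rfloor}$. We now remove the exponential.

\section{Stacked Codes Have the List Size of Random Linear Codes}\label{sec:main}
In this section $B=\{x:\wt(x)\le\rho\}$, $h=h_q(\rho)$ and $\calB=\{B\}$. We take $\omega=0$, so that $N=n$. All implied constants in $O(\cdot)$ are absolute.

\begin{theorem}\label{thm:main}
There are $L_0$ and $\sigma>0$, depending only on $q$ and $\rho$, such that every stacked code with $L\ge L_0$ and $L\Delta\ge hn$ satisfies
\[
\Pr[\calC\text{ is not }(\rho,L)\text{-list decodable}]\le q^{O(L^2)}\big(q^{hn-L\Delta}+q^{-\sigma n}\big).
\]
\end{theorem}

Theorem~\ref{thm:dim} deals with independent lists, so it remains to exclude lists that satisfy relations. The argument has three parts.
\begin{enumerate}
\item We show that a list has nullity $O_{q,\rho}(\log L)$, provided none of its points is close to a multiple of another. Relations on boundedly many points are counted in the ball itself. Relations on a larger number $w$ of points are counted at the level where buckets have size $q^{\Theta(n/w)}$. That level is early enough for \eqref{eq:balanced} to give a strong bound, and late enough for Lemma~\ref{lem:survive} to apply.
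\item A list of $L+1$ points with such small nullity has dimension close to $L$. For these lists, we show that one relation is already too costly.
\item A list in which one point is close to a multiple of another lies in the coset of a low-weight word. There are few such cosets, and we treat them separately.
\end{enumerate}

\subsection{Analysis}
We first fix constants. Choose $\zeta>0$ with $2\zeta<1-1/q$ and $h_q(2\zeta)\le h/(4q)$, and take $\gamma$ from Lemma~\ref{lem:ball}. Set
\[
\sigma=\min\Big(\frac\gamma2,\frac h{4q}\Big),\qquad k=\lceil3/\gamma\rceil,\qquad w_0=200k,\qquad Q=q^{kw_0},
\]
and put $r_1=k(\lceil\log L\rceil+1)$ and $r_2=w_0Q+r_1$. Choose $L_0$ so that all $L\ge L_0$ satisfy
\begin{equation}\label{eq:L0}
kw_0\le\log L,\qquad r_2\le\gamma L/2,\qquad r_2+1\le L/(2q).
\end{equation}
Call an event \textbf{rare} if its intersection with $\calG$ has probability at most $q^{O(L^2)-\sigma n}$. Factors such as $2^J$ and $P^{L+1}$, and the number of matrices with at most $L+1$ rows and columns, are all $q^{O(L^2)}$. Call a set $X$ \textbf{separated} if $\wt(x'-cx)\ge\zeta$ for all distinct $x,x'\in X$ and all $c\in\F_q^*$.

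The following lemma counts the solutions of a linear system inside one bucket.

\begin{lemma}\label{lem:count}
Suppose that level $j\le J$ is balanced, and let $S$ be a level-$j$ bucket. Let $R\in\F_q^{r\times w}$, and let $\kappa$ be an integer with $1\le\kappa\le w/8$ such that every set of more than $w/2$ columns of $R$ has rank at least $\kappa$. Then the number of $(x_1,\dots,x_w)\in S^w$ with $\sum_iR_{pi}x_i=0$ for all $p\le r$ is at most
\[
P^wq^{a_jw}\big(q^{-\kappa(a_j+\gamma n)}+q^{-a_jw/28}\big).
\]
\end{lemma}
\begin{proof}
Bound the maximum in the definition of $\phi_j$ by a sum over the at most $q^{m_j}$ elements of $\calC_j^\perp$. Lemma~\ref{lem:ball}(a) then gives
\[
\E_\xi\,\phi_j(\xi)^3\le q^{-3hn}\,q^{m_j}\,q^{(2h-\gamma)n}=q^{-a_j-\gamma n}.
\]
Let $\xi_1,\dots,\xi_r\in\F_q^n$ be independent and uniform, and put $\ell_i=\sum_pR_{pi}\xi_p$. The number of solutions is $\E\prod_i\wh S(\ell_i)$. By \eqref{eq:balanced}, this is at most
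\[
K_j^wq^{a_jw}\sum_{I\subseteq[w]}q^{-a_j(w-|I|)/7}\;\E\prod_{i\in I}\phi_j(\ell_i).
\]
Since $\phi_j\le1$, each term with $w-|I|\ge w/4$ is at most $q^{-a_jw/28}$.

Suppose instead that $|I|>3w/4$. Removing up to $2\kappa\le w/4$ elements from $I$ leaves more than $w/2$. So we can greedily choose disjoint sets $I_1,I_2,I_3\subseteq I$, each indexing $\kappa$ linearly independent columns. Within each of these sets the $\ell_i$ are independent and uniform. Dropping the other factors and applying H\"older's inequality,
\[
\E\prod_{i\in I}\phi_j(\ell_i)\le\prod_{e=1}^3\Big(\E\prod_{i\in I_e}\phi_j(\ell_i)^3\Big)^{1/3}\le q^{-\kappa(a_j+\gamma n)}.
\]
There are $2^w$ terms, and $2K_j\le P$.
\end{proof}

For $w_0<w\le L+1$, let $j(w)$ be the largest $j\le J$ with $a_jw\ge84n$. It exists because $a_0w\ge200khn\ge600n$, and it is less than $J$ because $a_Jw\le2n$. By \eqref{eq:geometric}, the level $j=j(w)$ satisfies
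\begin{equation}\label{eq:scale}
84n\le a_jw\le96n,\qquad ws_i\le12n\quad(j<i\le J).
\end{equation}
Thus Lemma~\ref{lem:survive} applies to any set of $w$ points from level $j(w)$ onwards.

The next two lemmas bound the nullity of a separated list.

\begin{lemma}[Short relations]\label{lem:short}
It is rare that some separated list contains $Q$ pairwise disjoint circuits, each of size at most $w_0$.
\end{lemma}
\begin{proof}
Given such a list, we construct subsets $\emptyset=U_0\subset U_1\subset\dots\subset U_k$, where $U_i$ has nullity $i$ and at most $iw_0$ points. The affine hull of $U_{i-1}$ has fewer than $Q$ points, so it is disjoint from one of the circuits, say $Y$. Write $\tilde x=(1,x)$. Modulo the span of $\{\tilde x:x\in U_{i-1}\}$, the vectors $\tilde y$ for $y\in Y$ are nonzero and linearly dependent. Let $Y_i\subseteq Y$ be a minimal dependent subset in this quotient, and put $U_i=U_{i-1}\cup Y_i$. Then $|Y_i|\ge2$, the nullity has grown by exactly one, and some relation on $U_i$ is nonzero at every point of $Y_i$.

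Fix the sizes $|Y_i|$ and the coefficients of these $k$ relations, which can be done in $q^{O(L^2)}$ ways. Put $w=|U_k|$ and $d=\dim U_k=w-k-1$. We count the possibilities for $U_k$ by choosing the points of $Y_1,\dots,Y_k$ in order. All but the last two points of $Y_i$ have at most $q^{hn}$ choices each. The last two satisfy $x'=cx+u$, where $c\ne0$ and $u$ is determined by the earlier choices. Separation forces $\wt(u)\ge\zeta$, so by Lemma~\ref{lem:ball}(b) this pair has at most $q^{(h-\gamma)n}$ choices. The total is at most
\[
q^{hn(w-k)-k\gamma n}\le q^{hn(d+1)-3n}.
\]
By \eqref{eq:L0}, $d\le\log L$. So Lemma~\ref{lem:survive}, applied from level $0$, shows that each possibility is a list with probability at most $2^{J+1}q^{-dhn}$. The expected number that are lists is at most $2^{J+1}q^{-2n}$.
\end{proof}

\begin{lemma}[Long relations]\label{lem:long}
It is rare that some list of at most $L+1$ points has nullity at least $r_1$ and contains no circuit of size at most $w_0$.
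\end{lemma}
\begin{proof}
Given such a list, for $1\le r\le r_1$ let $g_r$ be the least size of a subset of nullity at least $r$. (These are the generalized Hamming weights \cite{Wei91} of the space of relations.) Then $g_k>w_0$. If $g_{ik}>2g_{(i-1)k}$ for all $2\le i\le r_1/k$, then $g_{r_1}>Lw_0>L+1$, which is impossible. So there is a least $i\ge2$ with $g_{ik}\le2g_{(i-1)k}$. Put $r=ik$ and $w=g_r$. By the minimality of $i$, we have $w>2^{i-2}w_0$, and hence $r\le w/100$.

Let $U$ be a subset of size $w$ with nullity at least $r$. By the minimality of $w$, its nullity is exactly $r$. Let the rows of $R\in\F_q^{r\times w}$ be a basis of its relations. We claim that every set of more than $w/2$ columns of $R$ has rank at least $k$. Otherwise, the relations vanishing on those columns form a space of dimension greater than $r-k$, supported on fewer than $w/2$ points. This contradicts $g_{r-k}\ge w/2$.

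Now fix $w$ and $R$ with these properties, let $j=j(w)$, and fix $H_1,\dots,H_j$ such that level $j$ is balanced. We apply Lemma~\ref{lem:count} with $\kappa=k$ to each of the at most $q^{m_j}$ buckets, using $k\gamma\ge3$ and $a_jw\ge84n$. It shows that at most $2P^wq^{m_j+a_jw-3n}$ solutions lie within a single level-$j$ bucket. By Lemma~\ref{lem:survive}, a solution of dimension $w-r-1$ is a list with probability at most $2^{J+1}q^{-(w-r-1)a_j}$. Since $m_j+a_j=hn$ and $a_jr\le a_jw/100\le n$, the expected number of such lists is at most
\[
2^{J+2}P^wq^{hn+a_jr-3n}\le2^{J+2}P^wq^{-n}.
\]
A union bound over $w$ and $R$ finishes the proof.
\end{proof}

When the dimension is close to $L$, one relation suffices.

\begin{lemma}[One relation]\label{lem:one}
It is rare that, for some $d$ with $(1-\gamma/2)L\le d<L$, there is a list of $d+2$ points of dimension $d$.
\end{lemma}
\begin{proof}
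Such a list has one nonzero relation up to scaling. Its support is a circuit, with $w\ge3$ points and dimension $w-2$. Fix $d$, $w$ and the nonzero coefficients $c_1,\dots,c_w$. Let $T_j$ be the number of tuples $(x_1,\dots,x_w)$ of dimension $w-2$ that satisfy $\sum_ic_ix_i=0$ and lie within a single level-$j$ bucket. Take $j=0$ if $w\le w_0$, and $j=j(w)$ otherwise. We claim that whenever level $j$ is balanced,
\begin{equation}\label{eq:T}
T_j\le2P^wq^{hn+(w-2)a_j-\gamma n}.
\end{equation}
If $w\le w_0$, then H\"older's inequality and Lemma~\ref{lem:ball}(a) give
\[
T_0\le\E_\xi\prod_i|\wh B(c_i\xi)|\le q^{(w-3)hn}\,\E_\xi|\wh B(\xi)|^3\le q^{(w-1)hn-\gamma n},
\]
and $a_0=hn$. If $w>w_0$, apply Lemma~\ref{lem:count} with $r=\kappa=1$. By \eqref{eq:scale}, $q^{-a_jw/28}\le q^{-3n}\le q^{-a_j-\gamma n}$, so each bucket contains at most $2P^wq^{(w-1)a_j-\gamma n}$ solutions. Summing over the buckets gives \eqref{eq:T}.

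In both cases Lemma~\ref{lem:survive} applies from level $j$ to level $J$, by \eqref{eq:L0} and \eqref{eq:scale} respectively. Hence
\[
\E[T_J\mathbf 1_\calG]\le2^{J+1}P^wq^{hn+(w-2)a_J-\gamma n}.
\]
On $\calG$, each tuple counted by $T_J$ extends to $d+2$ points of its level-$J$ bucket in at most $(Pq^{a_J})^{d+2-w}$ ways. The block $H_{J+1}$ is independent of $\calG$ and $T_J$, and it makes an extension of dimension $d$ into a list with probability at most $2q^{-d(a_J+\Delta)}$. So the probability that $\calG$ holds and such a list exists is at most
\[
2^{J+2}P^{d+2}q^{hn-\gamma n-d\Delta}\le2^{J+2}P^{d+2}q^{-\gamma n/2},
\]
where we used $d\Delta\ge(1-\gamma/2)hn$. Take a union bound over $d$, $w$ and the $c_i$.
\end{proof}

The last lemma handles lists that are not separated.

\begin{lemma}[Low-weight words]\label{lem:low}
Let $d=\lceil L/(2q)\rceil$. The following events are rare:
\begin{enumerate}
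\item[(a)] $\calC$ contains a nonzero word of weight less than $2\zeta$;
\item[(b)] there are $y$ with $\wt(y)<\zeta$ and $x_1,\dots,x_d\in B\cap(y+\calC)$ such that the vectors $x_i-y$ are linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
At most $q^{hn/(4q)}$ words have weight less than $2\zeta$. By Lemma~\ref{lem:survive}, each nonzero one lies in $\calC$ with probability at most $2^{J+1}q^{-hn}$, which gives (a). For (b), on $\calG$ there are at most $q^{hn/(4q)}(Pq^{a_J})^d$ choices of $y$ and of $x_1,\dots,x_d\in B\cap(y+\calC_J)$. If the $x_i-y$ are independent, then $H_{J+1}$ vanishes on all of them with probability at most $2q^{-d(a_J+\Delta)}$. Finally, $d\Delta\ge hn/(2q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\calG$ holds, that no list consists of $L+1$ affinely independent points, and that none of the events in Lemmas~\ref{lem:short}--\ref{lem:low} occurs. By those lemmas, Lemma~\ref{lem:balanced} and Theorem~\ref{thm:dim}, this fails with at most the stated probability.

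First, every separated list of at most $L+1$ points has nullity at most $r_2$. To see this, take a maximal family of disjoint circuits of size at most $w_0$ in the list. By Lemma~\ref{lem:short}, it covers at most $w_0Q$ points. After deleting these points no such circuit remains, so by Lemma~\ref{lem:long} the nullity is then less than $r_1$.

Now suppose for contradiction that $X$ is a list of $L+1$ points. If $X$ is separated, then $d=\dim X$ satisfies $(1-\gamma/2)L\le L-r_2\le d<L$. An affine basis of $X$, together with one more point of $X$, is a list excluded by Lemma~\ref{lem:one}.

So $X$ is not separated. Consider any distinct $x,x'\in X$ and $c\ne0$ with $\wt(x'-cx)<\zeta$. By Lemma~\ref{lem:low}(a), $c\ne1$. The point $y=(x'-cx)/(1-c)$ lies on the line through $x$ and $x'$, hence in the coset of $\calC$ containing $X$, and it has weight less than $\zeta$. By Lemma~\ref{lem:low}(a) again, this coset contains only one word of weight less than $\zeta$. Therefore all such pairs $x,x'$ are collinear with the same point $y$.

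Form $X'$ by keeping one point of $X\setminus\{y\}$ from each line through $y$ that meets this set. Then $X'$ is separated and has at least $L/q$ points. By \eqref{eq:L0},
\[
\dim X'\ge L/q-1-r_2\ge L/(2q).
\]
The vectors $x-y$ for $x\in X'$ span a space of at least this dimension, which is excluded by Lemma~\ref{lem:low}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Let $\eps_0=\min(h/L_0,\,1-h)$ and $m=\lfloor(h+\eps)n\rfloor$. The rate is at least $1-h-\eps$, and $\eps n-1<\Delta\le\eps n$. Both choices of $L$ below satisfy $L_0\le L\le3/\eps$ and $L\Delta\le3n$, and the bound on the randomness was computed after Definition~\ref{def:stack}.

For the first item, take $L=\lfloor h/\eps\rfloor+1$. Then $L$ is a constant and $L\Delta-hn\ge(L\eps-h)n-L=\Omega(n)$, so the bound in Theorem~\ref{thm:main} is $q^{-\Omega(n)}$.

For the second item, take $L=\lceil2h/\eps\rceil\le3\sqrt n/A$. If $A$ is large enough, then $L\le\sqrt n/10$ and $L\Delta\ge2hn-L\ge3hn/2$. The failure probability is then at most $q^{O(n/A^2)}(q^{-hn/2}+q^{-\sigma n})$, which is $q^{-\Omega(n)}$ for large enough $A$.
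\end{proof}

\section{List Recovery of Stacked Codes}\label{sec:LR}
A code is \textbf{$(\ell,M)$-zero-error list recoverable} if it meets every product $A_1\times\dots\times A_n$ with all $|A_i|\le\ell$ in at most $M$ points. The capacity for this problem is $1-\log_q\ell$.

\begin{corollary}\label{cor:LR}
Fix $2\le\ell<q$ and $0<\eps\le\min(\log_q\ell,\,1-\log_q\ell)$. A stacked code of rate at least $1-\log_q\ell-\eps$, sampled from $O(\ell n\log q\cdot\log(\ell/\eps))$ bits, is $(\ell,\ell^{(\ell+1)/\eps})$-zero-error list recoverable with probability $1-q^{-\Omega(n)}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:introGeneral} to the products with all $|A_i|=\ell$, taking $h=\log_q\ell$ and $\omega=\ell$. The codewords in any such product then form a set of dimension $d\le(\ell+1)/\eps$. Some $d$ coordinates determine a point of its affine hull, so the set has at most $\ell^d$ points.
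\end{proof}

Over some fields, RLCs also need list size exponential in $1/\eps$ for this problem \cite{GLM22}.

\section{General Local Properties and the Gilbert--Varshamov Bound}\label{sec:GV}
We close by showing what would follow if the saving extended to every local property.

\begin{definition}
A binary linear code of length $n$ is \textbf{$(b,\alpha)$-rich} if, for every $n\times b$ matrix $A$ whose columns are codewords, a uniformly random row of $A$ has Shannon entropy at least $\alpha\cdot\mathrm{rank}(A)$.
\end{definition}

Failing to be rich is a monotone-increasing, row-symmetric, $b$-local property in the sense of \cite{MRRSW20,PP23}. An RLC of rate $R<1-\alpha$ is rich with high probability. Indeed, at most $(n+1)^{2^d}2^{\alpha dn}$ matrices with $d$ columns have row entropy below $\alpha d$, and each one of rank $d$ has its columns in the code with probability at most $2^{-(1-R)dn}$.

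\begin{theorem}\label{thm:GV}
Fix $\delta\in(0,1/2)$, $\eta\in(0,1)$ and an integer $b\ge2$ with $4\log b+2\le\eta^2b$. Let $n$ be a multiple of $b^4$. From a $(b,h_2(\delta)+\eta)$-rich code $\calC$ of length $n$ and rate $R$, one can compute deterministically, in time polynomial in $n$, a binary linear code of length $bn$, rate at least $R-\eta$, and relative distance greater than $\delta$.
\end{theorem}

Suppose that, for each fixed gap to the RLC threshold, every $b$-local property could be achieved by an efficient sampler using $o(b)\cdot n$ bits. Take $R=1-h_2(\delta)-2\eta$ and let $b$ be large. Theorem~\ref{thm:GV} would then give codes within $3\eta$ of the Gilbert--Varshamov bound, using a number of random bits that is an arbitrarily small fraction of their length. The proof is a variant of Thommesen's concatenation argument \cite{Tho83}.

\begin{proof}
Let $\lambda=\delta/(1-\delta)$, so that $h_2(\delta)=\log(1+\lambda)+\delta\log(1/\lambda)$. For $G\in\F_2^{b\times b}$ and a subspace $V\subseteq\F_2^b$ of dimension $d$, put
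\[
Z(G,V)=\sum_{v\in V}\lambda^{d\cdot\wt(Gv)}\in[1,2^b].
\]
For uniform $G$, the concavity of $x\mapsto x^{d/b}$ gives
\[
\E\,Z(G,V)\le1+2^d\Big(\frac{1+\lambda^{d/b}}2\Big)^b\le2(1+\lambda)^d.
\]
Hence $\E\log Z(G,V)\le1+d\log(1+\lambda)$. Let $D=b^4$. By Hoeffding's inequality, the average of $D$ independent copies of $\log Z(G,V)$ exceeds its mean by $1$ with probability at most $e^{-2b^2}$. There are at most $2^{b^2}$ subspaces, so there exist $G_0,\dots,G_{D-1}$, not depending on $n$, such that for every $V$,
\begin{equation}\label{eq:inner}
\frac1D\sum_i\log Z(G_i,V)\le2+d\log(1+\lambda).
\end{equation}

For $n\ge b$, a Gabidulin code \cite{Gab85} is an explicit space of $n\times b$ binary matrices, of codimension $\lfloor\eta b\rfloor n$, whose nonzero elements have rank greater than $\eta b$. Its matrices with all columns in $\calC$ form a space of dimension at least $(R-\eta)bn$. Encode such a matrix, with rows $v_1,\dots,v_n$, as $(G_{j\bmod D}\,v_j)_{j\in[n]}$.

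Suppose that a nonzero matrix has an encoding of weight at most $\delta$. Let $V$ be its row space, of dimension $d>\eta b$. Let $j\in[n]$ be uniform and let $i=j\bmod D$. Gibbs' inequality, applied for each value of $i$, bounds the conditional entropy of the row:
\[
H(v_j\mid i)\le\E\log Z(G_i,V)+d\log(1/\lambda)\,\E\,\wt(G_iv_j)\le2+d\,h_2(\delta),
\]
by \eqref{eq:inner}. Therefore $H(v_j)\le4\log b+2+d\,h_2(\delta)<d(h_2(\delta)+\eta)$, contradicting richness. So the encoding is injective, and its image has relative distance greater than $\delta$.
\end{proof}

\appendix
\section{Omitted Proofs}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem:ball}]
Let $\mu_1$ be the distribution on $\F_q$ with mass $1-\rho$ at zero and mass $\rho/(q-1)$ at every other element, and let $\mu=\mu_1^{\otimes n}$. Since $\rho<1-1/q$, every $x\in B$ has $\mu(x)\ge q^{-hn}$. Thus $\mathbf 1_B\le q^{hn}\mu$ pointwise, and $|B|\le q^{hn}$. It suffices to prove (a) and (b) with separate positive constants, and then take $\gamma$ to be the minimum of these and $h$.

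(a) We have $\wh\mu(\xi)=\lambda^{n\,\wt(\xi)}$, where $\lambda=1-\rho q/(q-1)\in(0,1)$. Choose an even $k\ge4$ with $1+(q-1)\lambda^k\le q^{(1-h)/2}$. For $f\ge0$, the moment $\E_\xi|\wh f(\xi)|^k$ is the sum of $f(x_1)\cdots f(x_k)$ over the solutions of $x_1+\dots+x_{k/2}=x_{k/2+1}+\dots+x_k$. It is therefore monotone in $f$, and
\[
\E_\xi|\wh B(\xi)|^k\le q^{khn}\,q^{-n}\big(1+(q-1)\lambda^k\big)^n\le q^{(k-1)hn-(1-h)n/2}.
\]
By Parseval, $\E_\xi|\wh B(\xi)|^2=|B|\le q^{hn}$. Put $\tau=1/(k-2)$, so that $3=2(1-\tau)+k\tau$. H\"older's inequality gives
\[
\E_\xi|\wh B(\xi)|^3\le q^{(1-\tau)hn+\tau(k-1)hn-\tau(1-h)n/2}=q^{(2h-\tau(1-h)/2)n}.
\]

(b) The number of $x\in B$ with $cx+u\in B$ is at most
\[
q^{hn}\sum_x\sqrt{\mu(x)\mu(cx+u)}=q^{hn}\prod_{i=1}^n\sum_{t\in\F_q}\sqrt{\mu_1(t)\mu_1(ct+u_i)}.
\]
By Cauchy--Schwarz, each factor is at most $1$. When $u_i\ne0$, the distributions $\mu_1(t)$ and $\mu_1(ct+u_i)$ have different modes, so the factor is at most a constant $\beta=\beta(q,\rho)<1$. The count is therefore at most $q^{hn}\beta^{\zeta n}$.
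\end{proof}

\end{document}
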